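\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,xspace}

\title{Supports and the indestructibility of Vop\v{e}nka's Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\st}{\,|\,}
\newcommand{\forces}{\Vdash}
\newcommand{\sat}{\vDash}
\newcommand{\restr}{\!\upharpoonright\!}
\newcommand{\sm}{\smallsetminus}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ORD}{\mathrm{Ord}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Col}{Col}
\newcommand{\Vopenka}{Vop\v{e}nka\xspace}
\newcommand{\VPr}{Vop\v{e}nka's Principle\xspace}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coroll}[thm]{Corollary}
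\newtheorem{prop}[thm]{Proposition}
\newtheorem*{qn}{Open Question}

\begin{document}

\begin{abstract}
We determine the supports for which every iteration of increasingly
directed-closed partial orders preserves a \Vopenka cardinal, extending
Brooke-Taylor's theorem on Easton support. When preservation fails, one such
iteration leaves not even a subtle cardinal. It follows that the \Vopenka
cardinals are exactly the Woodin cardinals that are indestructible under
Brooke-Taylor's iterations, which answers a question of Dimopoulos. We also
show that nonstationary and full support iterations preserve \VPr when the
iterands have a certain degree of closure, and that under GCH this degree is
optimal.
\end{abstract}

\maketitle

\section{Introduction}

\VPr asserts that in any proper class of structures for a common language,
one member embeds elementarily into another. It is unusually robust under
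forcing. Brooke-Taylor~\cite{BT} proved that both the principle and \Vopenka
cardinals survive every reverse Easton iteration of increasingly
directed-closed partial orders, with no preparation of the ground model. He
also observed that directed closure cannot be weakened to closure.

This work has been taken further in several directions. Bagaria and
Poveda~\cite{BP} gave level-by-level versions in terms of
$C^{(n)}$-extendible cardinals, again for Easton support.
Hamkins~\cite{HamVP} showed that adding a Cohen class turns the first-order
form of the principle into the second-order form. De Groot and
Wo{\l}oszyn~\cite{dGW} proved preservation under symmetric extensions, and
Karagila~\cite{Kar} shortened their proof. Dimopoulos~\cite[Question~6.2]{Dim}
asked whether Brooke-Taylor's iterations also preserve Woodin cardinals.
Meanwhile nonstationary support, used by Friedman and Magidor~\cite{FM}, has
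become a standard tool at the level of supercompact cardinals; see Apter,
Kaplan and Poveda~\cite{AKP}. As far as we know, there has been no general
preservation theorem for \VPr with supports other than Easton's.

Here we let the supports range over an ideal, subject only to a completeness
requirement that makes the tails of the iteration closed.
Theorem~\ref{criterion} gives a ground model criterion for all iterations with
given supports and a given rate of closure to preserve a \Vopenka cardinal
$\ka$. With the rate left arbitrary, as in~\cite{BT}, the criterion is
necessary and sufficient, and there is a dichotomy (Theorem~\ref{thin}):
either all the iterations force $\ka$ to be \Vopenka, or one of them leaves no
subtle cardinal up to and including $\ka$. For Easton support this gives a
converse to Brooke-Taylor's theorem. Every Woodin cardinal that is not
\Vopenka is destroyed by one of his iterations, so the answer to Dimopoulos'
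question is negative.

Nonstationary and full supports fall on the wrong side of the dichotomy. They
do preserve \Vopenka cardinals, however, if for enough inaccessible $\al$ the
iterands are $(2^\al)^+$-directed-closed after stage $\al$, or from stage
$\al$ on, respectively. Under GCH this is exactly what is needed
(Theorem~\ref{nsfull}). For other supports no rate of closure is enough
(Proposition~\ref{norate}). What we leave undecided, once the rate is
prescribed, is the effect of degrees of closure in the intervals
$(\al,2^\al]$, or $(\al^+,2^\al]$ for nonstationary and full supports.

The preservation proofs keep Brooke-Taylor's idea that it is enough to make
master conditions for \emph{some} embedding dense. The new difficulty is that
the image $j(p)$ of a condition may be nontrivial between the critical point
and its image, which is just where the names we care about are decided. The
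converses use Hamkins' approximation property~\cite{HamAC}. The idea of
recovering ground model strength from the indestructibility of a much weaker
property is due to Apter and Hamkins~\cite{AH}. We work with \Vopenka
cardinals until Section~\ref{classes}, where we turn to the principle itself.

\section{Definitions}

Throughout, $\ka$ is an inaccessible cardinal. It is a \emph{\Vopenka
cardinal} if for every sequence $\langle\M_k\st k<\ka\rangle$ of structures in
$V_\ka$ for one finite language, there are $k\neq l$ and an elementary
embedding $\M_k\to\M_l$. It suffices to consider structures whose domains are
ordinals.

\begin{defn}
For $A\subseteq V_\ka$, an \emph{$A$-embedding} is an elementary embedding
\[
j:\langle V_\eta,\in,A\cap V_\eta\rangle\to\langle V_\zeta,\in,A\cap V_\zeta\rangle,
\]
with $\eta,\zeta<\ka$ limit ordinals, which has a critical point $\al$ such
that $\eta<j(\al)$. We also say that $j$ \emph{respects} $A$.
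\end{defn}

Whenever an embedding $j$ is under discussion, $\al$ is its critical point,
$\be=j(\al)$, and $V_\eta$ is its domain. Both $\al$ and $\be$ are
inaccessible. Finitely many subsets of $V_\ka$ can be coded into one, so we
may ask $j$ to respect several sets at once. If $j$ respects a club
$E\subseteq\ka$ that meets $[\al,\eta)$, then $\al$ and $\be$ are limit points
of $E$, since a bound for $E\cap\al$ below $\al$ would also bound $E\cap\be$.
We use the following known characterisation
(\cite[Exercise~24.19]{Kan}; see also~\cite{BT} and~\cite{HamVP}).

\begin{prop}\label{ext}
The cardinal $\ka$ is \Vopenka if and only if for every $A\subseteq V_\ka$
there is an $\al<\ka$ such that, for every limit $\eta\in(\al,\ka)$, some
$A$-embedding has critical point $\al$ and domain $V_\eta$.
\end{prop}

\begin{defn}
A set $X\subseteq\ka$ is a \emph{\Vopenka set} if for every
$A\subseteq V_\ka$ and $f:\ka\to\ka$ there is an $A$-embedding with
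$\al\in X$ and $f(\al)<\eta$.
\end{defn}

If $\ka$ is \Vopenka, then the inaccessibles in any club form a \Vopenka set,
by Proposition~\ref{ext}. Conversely, if there is a \Vopenka set then $\ka$ is
\Vopenka: let $A$ code $\langle\M_k\st k<\ka\rangle$, let $f(k)$ exceed the
rank of $\M_k$, and restrict $j$ to $\M_\al$.

\begin{defn}
An ideal $\I$ on $\ka$ is \emph{complete above} an infinite cardinal $\ga$ if
it contains every union of at most $2^\ga$ of its members that are disjoint
from $\ga$. A \emph{support ideal} is an ideal of bounded subsets of $\ka$
that contains all singletons and is complete above $\ga$ for club many
$\ga<\ka$.
\end{defn}

For example, the \emph{full} support ideal consists of all bounded
$S\subseteq\ka$. The \emph{Easton} and \emph{nonstationary} support ideals
consist of those bounded $S$ for which $S\cap\mu$ is bounded, respectively
nonstationary, in every inaccessible $\mu<\ka$.

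An \emph{$\I$-iteration} is an iteration
$\langle P_\xi,\dot Q_\xi\st\xi<\ka\rangle$ with supports in $\I$ and each
$P_\xi\in V_\ka$. We write $P$ for its limit and $G_\xi$ for $G\cap P_\xi$. A
condition is a function $p$ with $\dom(p)\in\I$, where $p(\xi)$ comes from a
fixed set of $P_\xi$-names for elements of $\dot Q_\xi$ that represents every
such name up to forced equality. We have $q\leq p$ if
$\dom(p)\subseteq\dom(q)$ and $q\restr\xi\forces q(\xi)\leq p(\xi)$ for all
$\xi\in\dom(p)$. In particular, the restriction of a condition to any set is
a condition. We write $p\sm\ga$ for $p\restr[\ga,\ka)$.

\begin{defn}
A partial order is \emph{$\nu$-directed-closed}, for an ordinal $\nu$, if
every directed subset of cardinality less than $\nu$ has a lower bound. A
\emph{closure function} is a function $c:\ka\to\ka$ tending to $\ka$. An
iteration \emph{has closure $c$} if each $\dot Q_\xi$ is forced to be
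$c(\xi)$-directed-closed. It is \emph{increasingly directed-closed} if it has
closure $c$ for some closure function $c$.
\end{defn}

For the Easton ideal these are the iterations of~\cite{BT}. Given an
$\I$-iteration with closure $c$, call $\ga<\ka$ a \emph{closure point} if
$|V_\ga|=\ga$, $\I$ is complete above $\ga$, $P_\xi\in V_\ga$ for all
$\xi<\ga$, and $c(\xi)\geq\ga$ for all $\xi\geq\ga$. There are club many
closure points, and each satisfies $P_\ga\subseteq V_{\ga+1}$, so that
$|P_\ga|\leq2^\ga$.

Let $P^\ga$ be the set of conditions with domain disjoint from $\ga$. In
$V[G_\ga]$ it is ordered by setting $r'\leq r$ if $s\cup r'\leq r$ in $P$ for
some $s\in G_\ga$, and $P$ is equivalent to $P_\ga*\dot P^\ga$. The next lemma
is standard in substance (see~\cite{BauIF}), but we need its control over
supports.

\begin{lemma}\label{tails}
Let $P$ be an $\I$-iteration with closure $c$, and let $\ga<\ka$.
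\begin{enumerate}
\item Suppose $D\in V[G_\ga]$ is a directed subset of $P^\ga$, and $T\in\I$
is disjoint from $\ga$ and includes the domains of the members of $D$. If
$|D|<c(\xi)$ for all $\xi\in T$, then $D$ has a lower bound with domain $T$.
\item Suppose $\I$ is complete above $\ga$ and $P_\ga$ has a dense subset of
size at most $2^\ga$. If $\nu\leq\ga+1$ and $c(\xi)\geq\nu$ for all
$\xi\geq\ga$, then $P^\ga$ is $\nu$-directed-closed in $V[G_\ga]$.
\item Suppose $\ga$ is a closure point and $p\in P$. Given fewer than $\ga$
dense open subsets of $P$, there is an $r\in P^\ga$ with
$(p\restr\ga)\cup r\leq p$ which \emph{reduces} each given set $D$, meaning
that $\{s\in P_\ga\st s\cup r\in D\}$ is dense in $P_\ga$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $s_0\in G_\ga$ force the hypotheses about a name $\dot D$ for $D$. For
$\xi\in T$, let $m(\xi)$ name a lower bound of
$\{r(\xi)_{G_\xi}\st r\in D,\ \xi\in\dom(r)\}$ whenever there is one. We show
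by induction on $\xi$ that $s\cup(m\restr\xi)\leq r\restr\xi$ whenever
$s\leq s_0$ forces $r\in\dot D$. Limit steps are immediate. At a successor
step, the inductive hypothesis shows that any generic $G_\xi$ containing $s_0$
and $m\restr\xi$ contains $r\restr\xi$ for all $r\in D$. So the set above is
directed and of size less than $c(\xi)$, and $m(\xi)$ is a lower bound for it.

(2) Take a name for an enumeration of the directed set in length at most
$\ga$. Its entries have at most $2^\ga$ possible values. The union of their
domains is in $\I$, so (1) applies.

(3) By (2), there is a name $\dot r$ for an extension of $p\sm\ga$ lying in
the dense open set $\{r\in P^\ga\st\exists s\in G_\ga\,(s\cup r\in D)\}$ for
every given $D$. Take a maximal antichain of conditions $s_k\in P_\ga$ forcing
$\dot r=r_k$. Let $\dom(r)=\bigcup_k\dom(r_k)$, which is in $\I$, and let
$r(\xi)$ be a name that $s_k$ forces to equal $r_k(\xi)$ whenever
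$\xi\in\dom(r_k)$. Then $P_\ga$ forces $r\leq\dot r$, so $r$ is as required.
\end{proof}

By (3), if $\ga$ is a closure point then every sequence of ordinals of length
less than $\ga$ in $V[G]$ lies in $V[G_\ga]$. Hence $\ka$ remains
inaccessible.

\section{Strategically closed forcing and morasses}

Our main results concern iterations of length $\ka$. The following
observation lets us append a further forcing of any size. The argument is the
one used by Hamkins~\cite{HamVP} for a Cohen class and by
Dimopoulos~\cite{Dim} for Woodin cardinals. A partial order is
\emph{$\ka$-strategically closed} if, when two players build a descending
sequence, the player who moves at even and limit stages has a strategy to keep
the play going for $\ka$ moves.

\begin{prop}\label{strat}
If $\ka$ is a \Vopenka cardinal, then it remains one after any
$\ka$-strategically closed forcing.
\end{prop}
\begin{proof}
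The forcing preserves $V_\ka$ and the inaccessibility of $\ka$. Suppose $p$
forces $\langle\dot\M_k\st k<\ka\rangle$ to be a sequence of structures in
$V_\ka$. Playing against the strategy gives a descending sequence of
conditions $p_k\leq p$ and structures $\M_k\in V$ with
$p_k\forces\dot\M_k=\check\M_k$. Some $\M_k$ embeds elementarily into another
$\M_l$, and $p_{\max(k,l)}$ forces that $\dot\M_k$ embeds into $\dot\M_l$.
\end{proof}

The usual forcing that adds a gap-1 morass at $\ka$ is $\ka$-closed
(see~\cite{Vel} or~\cite{BTF}). This settles the question posed in the arXiv
version of~\cite{BT}.

\begin{coroll}
Any \Vopenka cardinal $\ka$ remains \Vopenka in some forcing extension in
which there is a morass at $\ka$.\hfill\qedsymbol
\end{coroll}

\section{Master conditions}

Fix an $\I$-iteration $P$ with closure $c$. We say that an embedding $j$
\emph{respects $P$} if it respects $\I$, $c$ and the sequence of partial
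orders $\langle P_\xi\st\xi<\ka\rangle$. The effect of the supports on $j$ is
measured by the set
\[
T(j)=\bigcup\{j(S)\sm\al\st S\in\I,\ S\subseteq\al\}\subseteq[\al,\be).
\]
For Easton support $T(j)$ is empty. In general, it is the set of stages in
$[\al,\be)$ at which a master condition for $j$ must act.

\begin{lemma}\label{master}
Suppose $j$ respects $P$ and a club $C$ of closure points,
$\de\in C\cap[\al,\eta)$, and $c(\xi)>2^\al$ for all $\xi\in T(j)$. Let
$q\in P_\al$ and $r\in P_\de\cap P^\al$ be such that
$r\restr T(j)\subseteq j(q)$. Then some condition in $P_{j(\de)}$ forces that
$q,r\in\dot G$ and $j``\dot G_\de\subseteq\dot G$.
\end{lemma}
\begin{proof}
Both $\al$ and $\be$ are in $C$. Hence $T(j)\in\I$, and $j(s)\restr\al=s$ for
all $s\in P_\al$. Let $G_\al$ be a generic containing $q$. The set
$\{j(s)\sm\al\st s\in G_\al\}$ is directed in $P^\al$ and has size at most
$(2^\al)^V$. By Lemma~\ref{tails}(1) it has a lower bound $m$ with domain
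$T(j)$. Put
\[
m'=m\cup r\restr(\dom(r)\sm T(j))\in P_\be\cap P^\al.
\]
Then $m'\leq m$. Also $m'\leq r$, because on $\dom(r)\cap T(j)$ the condition
$r$ agrees with $j(q)$, and $m\leq j(q)\sm\al$. Extend $G_\al$ to a generic
$G_\be$ containing $m'$. Then $r\in G_\be$ and $j``G_\al\subseteq G_\be$.

For $s\in G_\de$ we now have $j(s)\restr\be=j(s\restr\al)\in G_\be$. So
$\{j(s)\sm\be\st s\in G_\de\}$ is directed in $P^\be$, and its size is at most
$|P_\de|<\be$. The union of the sets $\dom(j(s))\sm\be$ for $s\in P_\de$ is a
subset of $j(\de)$ belonging to $\I$. Lemma~\ref{tails}(1) therefore gives a
lower bound in $P_{j(\de)}$. Any generic for $P_{j(\de)}$ that extends $G_\be$
and contains this bound includes $j``G_\de$, and some condition in it forces
the conclusion.
\end{proof}

\section{Iterations with arbitrary supports}

Lemma~\ref{master} asks for closure on $T(j)$. It also asks that the condition
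$r$, which will decide our names, be predicted on $T(j)$ by a single $j(q)$.
The next definition expresses this second requirement in terms of supports
alone.

\begin{defn}
A \emph{block sequence} is a sequence $B=\langle B_i\st i<\ka\rangle$ of
nonempty members of $\I$ such that $\sup\bigcup_{k<i}B_k<\min B_i$ for all
$i>0$. An embedding $j$ \emph{captures} $B$ if there are an $i\geq\al$ with
$\sup B_i<\eta$ and a subset $S\in\I$ of $\al$ such that
$B_i\cap T(j)\subseteq j(S)$.
\end{defn}

\begin{thm}\label{criterion}
Let $\I$ be a support ideal on $\ka$ and $c$ a closure function. Each of the
following implies the next.
\begin{enumerate}
\item For every $A\subseteq V_\ka$ and block sequence $B$, there is an
$A$-embedding $j$ capturing $B$ such that $c(\xi)>2^\al$ for all
$\xi\in T(j)$.
\item Every $\I$-iteration with closure $c$ forces that $\ka$ is a \Vopenka
cardinal.
\item For every $A\subseteq V_\ka$ and block sequence $B$, there is an
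$A$-embedding $j$ capturing $B$ such that $c(\xi)>\al$ for all $\xi\in T(j)$.
\end{enumerate}
In particular the three are equivalent if $c$ takes no value in an interval
$(\mu,2^\mu]$ with $\mu$ inaccessible, for example if its values are strong
limit cardinals.
\end{thm}

The second implication needs iterations whose generics reveal the behaviour of
the supports. We write $\Col(\la,\nu)$ for the set of functions from ordinals
below $\la$ into $\nu$, ordered by extension. Given $\I$ and $c$, fix an
infinite regular $\la\geq c(0)$ and a cardinal $\ga_0<\ka$ such that
$\ga_0^{<\la}=\ga_0$ and $\I$ is complete above $\ga_0$. Say that an
increasingly directed-closed $\I$-iteration \emph{has a gap at $\ga_0$} if
$Q_0=\Col(\la,\ga_0)$, the stages strictly between $0$ and $\ga_0$ are
trivial, and all later iterands are forced to be $(\ga_0+1)$-directed-closed.
In the next lemma, $V_\eta$ and $V_\zeta$ are computed in $V$.

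\begin{lemma}\label{pullback}
Let $G$ be generic for an iteration with a gap at $\ga_0$, and let
$A\subseteq V_\ka$ be in $V$.
\begin{enumerate}
\item Any elementary
$j:\langle V_\eta,\in,A\cap V_\eta\rangle\to\langle V_\zeta,\in,A\cap V_\zeta\rangle$
in $V[G]$ with critical point above $\ga_0$ and $\cf^V(\eta)>\ga_0$ belongs to
$V$.
\item Suppose $\ka$ is \Vopenka in $V[G]$, and $C\in V$ is a club of closure
points above $\ga_0$. Then some limit point $\al$ of $C$ is regular in $V[G]$
and is the critical point of $A$-embeddings $j\in V$ with
$j``G_\al\subseteq G$ and $\eta$ arbitrarily large below $\ka$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma~\ref{tails}(2), the iteration is equivalent to a nontrivial
forcing of size $\ga_0$ followed by a forcing closed under descending
sequences of length at most $\ga_0$. Hamkins~\cite[Lemma~13]{HamAC} showed
that such extensions have the $\ga_0^+$-approximation property: a subset $X$
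of $V$ in $V[G]$ belongs to $V$ provided that $X\cap a\in V$ for all $a\in V$
with $|a|^V\leq\ga_0$. It is therefore enough to show that $j\restr b\in V$
for each nonempty $b\subseteq V_\eta$ of size at most $\ga_0$ in $V$. Take a
surjection $e:\ga_0\to b$ in $V$. Then $e\in V_\eta$, so $j(e)\in V$, and
$j(e(k))=j(e)(k)$ for all $k<\ga_0$.

(2) Apply Proposition~\ref{ext} in $V[G]$ to a set coding $V_\ka^V$, $A$, $C$
and $G$. Use heights $\eta$ of cofinality greater than $\ga_0$, restrict the
embeddings to $V$, and apply (1).
\end{proof}

The \emph{collapsing iteration} for $\I$ and $c$ is the $\I$-iteration with a
gap at $\ga_0$ in which
\[
Q_\xi=\Col(\la_\xi,\beth_\xi^V)\qquad(\xi\geq\ga_0),
\]
where $\la_\xi$ is the least regular cardinal of $V[G_\xi]$ that is at least
$c(\xi)$ and greater than $\ga_0$. We use names of least possible rank. This
iteration has closure $c$. Write $g_\xi$ for the generic function added at
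stage $\xi$.

\begin{lemma}\label{detect}
Let $G$ be generic for the collapsing iteration $P$. Suppose $j\in V$ respects
$P$, its critical point $\al>\ga_0$ is a closure point that is regular in
$V[G]$, and $j``G_\al\subseteq G$.
\begin{enumerate}
\item For all $\xi\in T(j)$ we have $c(\xi)>\al$.
\item If $Z\in\I$ is disjoint from $\ga_0$ and $g_\xi(0)=0$ for all
$\xi\in Z$, then $Z\cap T(j)\subseteq j(S)$ for some subset $S\in\I$ of $\al$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose $\xi\in j(S)\sm\al$, where $S\in\I$ and $S\subseteq\al$, and
$c(\xi)\leq\al$. Then $c(\xi)=\al$, and so $\la_\xi=\al$. Fix $k<\al$. Densely
many $s\in P_\al$ have the following property: for every $\xi'\in S\sm\ga_0$
with $k<c(\xi')$, the name $s(\xi')$ is defined and is forced to have $k$ in
its domain. Take such an $s\in G_\al$. By elementarity, $j(s)(\xi)$ is forced
to have $k$ in its domain. As $k$ was arbitrary and $j``G_\al\subseteq G$,
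\[
g_\xi=\bigcup\{j(s)(\xi)_{G_\xi}\st s\in G_\al,\ \xi\in\dom(j(s))\}.
\]
The right hand side belongs to $V[G_\xi]$, which contradicts the genericity of
$g_\xi$.

(2) Suppose not. Given $s\in P_\al$ with domain $S$, there are
$\xi\in Z\cap T(j)$ outside $j(S)$ and a subset $S'\in\I$ of $[\ga_0,\al)$
with $\xi\in j(S')$. Extend $s$ to $s'$ by placing the condition
$\{\langle0,1\rangle\}$ at each coordinate in $S'\sm S$. Then $j(s')$ forces
$g_\xi(0)=1$. Since $j\in V$, genericity gives some $s'\in G_\al$ and
$\xi\in Z$ for which $j(s')$ forces $g_\xi(0)=1$. This is impossible, as
$j(s')\in G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Assume (1), and let $P$ be an $\I$-iteration with closure $c$. We know that
$\ka$ remains inaccessible. Let $\langle\dot\M_k\st k<\ka\rangle$ be forced to
be a sequence of structures for a finite language, with domains ordinals below
$\ka$, and let $p\in P$. We show that $p$ is compatible with the existence of
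an embedding between two of them. Statements ``$\dot\M_k\sat\varphi(\vec x)$''
are understood to include that $\vec x$ lies in the domain of $\dot\M_k$. Fix
a club $C$ of closure points with $p\in V_{\min C}$.

By recursion on $i<\ka$ we choose $\ga_i<\de_i$ in $C$, with $\ga_i$ above $i$
and $\sup_{k<i}\de_k$, and a condition $r_i\in P_{\de_i}\cap P^{\ga_i}$
forcing the following.
\begin{itemize}
\item[$(*)$] For $k\leq i$, the domain of $\dot\M_k$ is at most $\de_i$, and
each true statement $\dot\M_k\sat\varphi(\vec x)$ is forced by a member of
$\dot G_{\de_i}$.
\end{itemize}
To do so, use Lemma~\ref{tails}(3) to find $r'\in P^{\ga_i}$ reducing the
dense sets that decide the domains of the $\dot\M_k$ for $k\leq i$. As
$|P_{\ga_i}|<\ka$, the condition $r'$ forces these domains to be bounded by
some $\nu<\ka$. Take $\ga'\in C$ above $\nu$, $\ga_i$ and $\dom(r')$. Find
$r''\in P^{\ga'}$ reducing the dense sets that decide the statements
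$\dot\M_k\sat\varphi(\vec x)$ for $k\leq i$ and $\vec x\in\nu^{<\omega}$. Then
$r_i=r'\cup r''$ is as required, for any large enough $\de_i\in C$.

The sets $B_i=\dom(r_i)\cup\{\de_i\}$ form a block sequence. Let
$r^*=\bigcup_{i<\ka}r_i$. This need not be a condition, but its restriction to
any member of $\I$ is. Let
\[
F=\{\langle s,k,\varphi,\vec x\rangle\st
s\in P\text{ and }s\forces\dot\M_k\sat\varphi(\vec x)\}\subseteq V_\ka.
\]
By (1) there is a $j$ respecting $P$, $C$, $r^*$ and $F$, with
$c(\xi)>2^\al$ on $T(j)$, which captures $B$. Let $i$ and $S$ witness the
capturing, and put $\de=\de_i$. Then $\al\leq i<\de<\eta$, so $\al$ and $\be$
are limit points of $C$. Let $q=p\cup(r^*\restr S)$. This is an extension of
$p$ in $P_\al$, and
\[
r_i\restr T(j)\subseteq r^*\restr j(S)\subseteq j(q).
\]
By Lemma~\ref{master}, some condition forces $q,r_i\in\dot G$ and
$j``\dot G_\de\subseteq\dot G$. Let $G$ contain it, and suppose
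$\M_\al\sat\varphi(\vec x)$ in $V[G]$. By $(*)$ there is an $s\in G_\de$ with
$\langle s,\al,\varphi,\vec x\rangle\in F\cap V_\eta$. Then
$\langle j(s),\be,\varphi,j(\vec x)\rangle\in F$ and $j(s)\in G$, so
$\M_\be\sat\varphi(j(\vec x))$. Thus $j$ restricts to an elementary embedding
of $\M_\al$ into $\M_\be$. This proves (2).

Now assume (2), and let $A$ and $B$ be given. Let $G$ be generic for the
collapsing iteration $P$, so that $\ka$ is \Vopenka in $V[G]$. Take $\al$ as
in Lemma~\ref{pullback}(2) for a set coding $A$ and $P$. Supports are bounded
and the blocks belong to $\I$, so by density there is an $i\geq\al$ such that
$g_\xi(0)=0$ for all $\xi\in B_i$. Choose the embedding $j$ with
$\eta>\sup B_i$. By Lemma~\ref{detect}, it witnesses (3).
\end{proof}

One might hope that sufficiently fast closure would compensate for any choice
of supports. It does not, because capturing can fail.

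\begin{prop}\label{norate}
There is a support ideal $\I$ on $\ka$ such that, for every closure function
$c$, some $\I$-iteration with closure $c$ fails to force that $\ka$ is
\Vopenka.
\end{prop}
\begin{proof}
Let $B_i=[\aleph_{2i+1},\aleph_{2i+2})$. Let $\I$ consist of the bounded
$S\subseteq\ka$ such that, for each inaccessible $\mu<\ka$, the set
$S\cap B_i$ is bounded in $B_i$ for all sufficiently large $i<\mu$. The order
type of $B_i$ is a regular cardinal greater than $i$, and $B_i\subseteq\mu$
when $i<\mu$. It follows that $\I$ is a support ideal, and $B$ is a block
sequence for it.

Let $j$ be any embedding and $S\in\I$ a subset of $\al$. Form
$S'\subseteq\al$ by taking, for each sufficiently large $i<\al$, one point of
$B_i\sm S$. Then $S'\in\I$, and $j(S')$ meets $B_i\sm j(S)$ whenever
$\al\leq i<\be$. So $j$ does not capture $B$, and
Theorem~\ref{criterion}(3) fails.
\end{proof}

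\section{Thin supports and subtle cardinals}

We now leave the rate of closure unrestricted. The criterion becomes simpler
and exact, and its failure has much stronger consequences.

\begin{defn}
A support ideal $\I$ is \emph{thin} if for every $A\subseteq V_\ka$ and
$f:\ka\to\ka$ there is an $A$-embedding $j$ with $f(\al)<\eta$ and
$T(j)\cap f(\al)=\emptyset$.
\end{defn}

A regular uncountable cardinal $\mu$ is \emph{subtle} if for every club
$E\subseteq\mu$ and all sets $X_\al\subseteq\al$ ($\al\in E$), there are
$\al<\be$ in $E$ with $X_\al=X_\be\cap\al$. Subtle cardinals are inaccessible,
and measurable cardinals are subtle; see~\cite{BauIn}.

\begin{thm}\label{thin}
For any support ideal $\I$ on an inaccessible cardinal $\ka$, the following
are equivalent.
\begin{enumerate}
\item Every increasingly directed-closed $\I$-iteration forces that $\ka$ is a
\Vopenka cardinal.
\item Every increasingly directed-closed $\I$-iteration forces that some
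cardinal $\mu\leq\ka$ is subtle.
\item The ideal $\I$ is thin.
\end{enumerate}
\end{thm}

We need a familiar consequence of subtlety.

\begin{lemma}\label{subtle}
Let $\mu$ be subtle and $E\subseteq\mu$ a club. For each regular $\al\in E$,
let $\M_\al$ be a structure of cardinality $\al$, in a fixed finite language,
whose domain includes $\al$. Then there are regular $\al<\be$ in $E$ and an
elementary $j:\M_\al\to\M_\be$ that is the identity on $\al$.
\end{lemma}
\begin{proof}
We may assume that $E$ consists of uncountable cardinals. For regular $\al$,
fix a bijection $\pi_\al$ from $\al$ to the domain of $\M_\al$. Let $X_\al$
code, by G\"odel pairing, the sets
\[
\{\langle\varphi,\vec x\rangle\st\M_\al\sat\varphi(\pi_\al(\vec x))\}
\quad\text{and}\quad\pi_\al\cap(\al\times\al).
\]
For singular $\al$, let $X_\al$ code a cofinal map $\cf(\al)\to\al$ and the
ordinal $\cf(\al)$. Let $0\in X_\al$ just when $\al$ is regular. Take
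$\al<\be$ with $X_\al=X_\be\cap\al$. If they were singular, they would have the
same cofinality and the same cofinal map, which is absurd. So both are
regular, and $j=\pi_\be\circ\pi_\al^{-1}$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thin}]
Assume (3), and let $c$ be a closure function and $B$ a block sequence. Choose
$f(\al)>\sup B_\al$ so large that $c(\xi)>2^{|\al|}$ for all $\xi\geq f(\al)$.
An embedding given by thinness has $c(\xi)>2^\al$ on $T(j)$, and it captures
$B$ with $i=\al$ and $S=\emptyset$. So (1) follows from
Theorem~\ref{criterion}. Statement (1) implies (2), since there are measurable
cardinals below any \Vopenka cardinal.

Assume (2), and let $A$ and $f$ be given. Put $\la=\omega$ and fix $\ga_0$ as
in the previous section. For $\xi<\ka$, let $\theta(\xi)$ be the least ordinal
of cofinality $\ga_0^+$ above $\xi$ and $f(\xi)$. Take a club $E$ with minimum
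$\ga_0$, whose other members $\ga$ are closed under $\theta$, satisfy
$|V_\ga|=\ga$, and have $\I$ complete above them. Let
\[
c(\xi)=\max(E\cap(\xi+1))\quad\text{for }\xi\geq\ga_0,
\]
and $c(\xi)=\omega$ for $\xi<\ga_0$. Let $G$ be generic for the collapsing
iteration $P$ for $\I$ and $c$, and let $\mu\leq\ka$ be subtle in $V[G]$.

We claim that $\mu$ is a limit point of $E$. Certainly $\mu>\ga_0$, since
$\ga_0$ is countable in $V[G]$. If $\ga=\max(E\cap\mu)$ existed, then every
$\xi\in[\ga,\mu)$ would have $\la_\xi\leq(\ga^+)^{V[G]}$. So every ordinal
below $\mu$ would have cardinality at most $\ga^+$ in $V[G]$, whereas $\mu$ is
a limit cardinal there.

Suppose $\al\in E\cap\mu$ is above $\ga_0$ and regular in $V[G]$. Then $\al$
is inaccessible in $V$. By induction $P_\xi\in V_\al$ for all $\xi<\al$, so
$\al$ is a closure point. Also $\la_{\theta(\al)}=\al$, so the ground model
set $V_{\theta(\al)}$ has cardinality $\al$ in $V[G]$. Let $A'\in V$ code $A$
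and $P$, and put
\[
\M_\al=\langle V_{\theta(\al)},\in,A'\cap V_{\theta(\al)},G_\al,\al\rangle,
\]
with $G_\al$ as a predicate and $\al$ as a constant. Lemma~\ref{subtle},
applied in $V[G]$, gives $\al<\be$ and an elementary $j:\M_\al\to\M_\be$ with
critical point $\al$. We have $j(\al)=\be>\theta(\al)$ and
$j``G_\al\subseteq G$. By Lemma~\ref{pullback}(1), $j$ is an $A'$-embedding in
$V$, with $\eta=\theta(\al)>f(\al)$. By Lemma~\ref{detect}(1), $c(\xi)>\al$
for all $\xi\in T(j)$. But $c(\xi)=\al$ for all $\xi\in[\al,f(\al))$, so
$T(j)\cap f(\al)=\emptyset$. Hence $\I$ is thin.
\end{proof}

The Easton ideal has $T(j)=\emptyset$ for all $j$, so it is thin exactly when
$\ka$ is \Vopenka. \Vopenka cardinals are Woodin, and Woodin cardinals are
subtle because they are stationary limits of measurables. We thus obtain
Brooke-Taylor's theorem together with a converse.

\begin{coroll}\label{woodin}
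For an inaccessible cardinal $\ka$, the following are equivalent.
\begin{enumerate}
\item The cardinal $\ka$ is \Vopenka.
\item It is \Vopenka after every increasingly directed-closed reverse Easton
iteration of length $\ka$ with iterands of size less than $\ka$.
\item It is Woodin after every such iteration.
\item It is subtle after every such iteration.\hfill\qedsymbol
\end{enumerate}
\end{coroll}

In particular, the least Woodin cardinal is a counterexample to the question
of Dimopoulos. We can also say exactly how many direct limits are needed.

\begin{coroll}
Let $D\subseteq\ka$ be a set of inaccessible cardinals. Consider iterations
that take direct limits at $\ka$ and at the members of $D$, and inverse limits
elsewhere. The statements of Theorem~\ref{thin} hold for these iterations if
and only if
\[
D'=\{\al<\ka\st\al\text{ is inaccessible and }D\cap\al\text{ is stationary in }\al\}
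\]
is a \Vopenka set.
\end{coroll}
\begin{proof}
Here $\I$ consists of the bounded $S$ with $S\cap\mu$ bounded in each
$\mu\in D$. If $\al\in D'$, then every subset of $\al$ in $\I$ is bounded in
$\al$, so $T(j)=\emptyset$. Conversely, suppose $j$ respects $D$ and
$\al\notin D'$. Then $\al\notin D$, for otherwise $D\cap\al$ would belong to
the normal measure derived from $j$. So a club $S\subseteq\al$ disjoint from
$D$ belongs to $\I$, and $\al\in j(S)\sm\al\subseteq T(j)$.
\end{proof}

For instance, if $\ka$ is \Vopenka, then below $\ka$ it is enough to take
direct limits at the measurable cardinals.

\section{Nonstationary and full supports}

In this section $\I$ is the nonstationary or the full support ideal. Neither
is thin, since the set of successor ordinals below $\al$ puts $\al+1$ into
$T(j)$. So the rate of closure matters. Write $\xi\succ\al$ to mean $\xi>\al$
in the nonstationary case, and $\xi\geq\al$ in the full case. For a closure
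function $c$, let
\begin{align*}
X_c&=\{\al<\ka\st\al\text{ is inaccessible and }c(\xi)>2^\al\text{ for all }\xi\succ\al\},\\
Y_c&=\{\al<\ka\st\al\text{ is inaccessible and }c(\xi)>\al^+\text{ for all }\xi\succ\al\}.
\end{align*}

\begin{thm}\label{nsfull}
If $X_c$ is a \Vopenka set, then every $\I$-iteration with closure $c$ forces
that $\ka$ is \Vopenka. Conversely, if every such iteration forces that $\ka$
is \Vopenka, then $Y_c$ is a \Vopenka set. Under GCH the condition on $X_c$ is
therefore necessary and sufficient.
\end{thm}

When such an iteration continues past $\ka$, the limit at $\ka$ is not direct.
We call $P$ the \emph{natural limit} if its supports may be unbounded in
$\ka$, subject in the nonstationary case to being nonstationary in $\ka$.
Lemmas~\ref{tails} and~\ref{master} did not use boundedness of supports, and
apply to natural limits as well.

\begin{thm}\label{long}
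Suppose $\ka$ is \Vopenka and $X_c$ contains all the inaccessibles in some
club. Then $\ka$ remains \Vopenka after forcing with the natural limit of any
$\I$-iteration with closure $c$, and after any further $\ka$-strategically
closed forcing.
\end{thm}

Both proofs use fusion, in the manner of~\cite{FM} and~\cite{AKP}. Some
hypothesis on closure is needed here: Gitik and Kaplan~\cite{GK} show that a
full support iteration of length $\ka$ can collapse $\ka^+$.

\begin{lemma}\label{fusion}
Let $P$ be the natural limit of an $\I$-iteration with closure $c$. Suppose
that for every inaccessible $\mu$ in some club, $c(\xi)>\mu$ for all
$\xi\succ\mu$. Let $p\in P$, and let $D_i\subseteq P$ be dense open for
$i<\ka$. Then there are $p^*\leq p$ and ordinals $\ga_i<\ka$ such that
$\{s\in P_{\ga_i}\st s\cup(p^*\sm\ga_i)\in D_i\}$ is dense below
$p^*\restr\ga_i$ for every $i$. In particular, $P$ preserves $\ka^+$.
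\end{lemma}
\begin{proof}
Let $C$ be a club of closure points contained in the given club. We build a
descending sequence $\langle p_i\st i\leq\ka\rangle$ with $p_0=p$, and points
$\mu_i<\ga_i<\mu_{i+1}$ of $C$, with the sequence of the $\mu_i$ continuous.
We maintain $p_l\restr\ga_i=p_i\restr\ga_i$ for $l>i$. Given $p_i$ and
$\ga_i$, use Lemma~\ref{tails}(3) to extend $p_i\sm\ga_i$ to a condition
reducing $D_i$. This defines $p_{i+1}$. At a limit $i$, let
$\dom(p_i)=\bigcup_{k<i}\dom(p_k)$. For $\xi<\mu_i$ in this set, let
$p_i(\xi)$ be the eventual value of $p_k(\xi)$. For $\xi\geq\mu_i$, let it
name a lower bound of the $p_k(\xi)$. Here $\mu_\ka=\ka$.

In the nonstationary case, we also fix clubs $E_k\subseteq\ka$ disjoint from
$\dom(p_k)$, taking intersections at limits, and choose
$\mu_i\in\bigcap_{k\leq i}E_k$. Then no $\mu_i$ lies in the domain of any
$p_l$. For limit $i$, the set $\dom(p_i)$ is nonstationary in each
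inaccessible $\nu\leq\ka$. If $\nu<\mu_i$, it agrees below $\nu$ with an
earlier domain. If $\nu=\mu_i$, it misses the club $\{\mu_k\st k<i\}$. If
$\nu>\mu_i$, it is a union of fewer than $\nu$ nonstationary sets.

The lower bounds at $\xi\geq\mu_i$ exist by induction on $\xi$. If $\mu_i$ is
singular, then $\cf(i)<\mu_i\leq c(\xi)$. Otherwise $\mu_i$ is inaccessible
and $\xi\succ\mu_i$, so $c(\xi)>\mu_i\geq i$. Now $p^*=p_\ka$ is as required.
Finally, given a name for a function $\ka\to\ka^+$, such a $p^*$ confines each
of its values to a ground model set of size less than $\ka$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nsfull}]
Suppose $X_c$ is a \Vopenka set. We verify Theorem~\ref{criterion}(1). Given
$A$ and $B$, take $j$ respecting both, with $\al\in X_c$ and
$\sup B_\al<\eta$. In the nonstationary case $\al\notin T(j)$, because
$\al\in j(E)$ for every club $E\subseteq\al$. So in either case
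$c(\xi)>2^\al$ on $T(j)$.

For $k<\al$ we have $j(B_k)=B_k$ and $\sup B_k<\be$, so $\sup B_k<\al$. Thus
$S=\bigcup_{k<\al}B_k$ is a subset of $\al$, and $B_\al\subseteq j(S)$. It
remains to check that $S\in\I$ in the nonstationary case. Suppose $S\cap\mu$
is unbounded in an inaccessible $\mu$. Either a final segment of $S\cap\mu$
lies in one block, or the ordinals $\sup\bigcup_{l<k}B_l$ for limit $k<\mu$
form a club in $\mu$ that misses $S$. In both cases $S\cap\mu$ is
nonstationary. So $j$ captures $B$.

For the converse, fix $\la$ and $\ga_0$ as before. Take a club $E$ above
$\ga_0$ whose members $\ga$ satisfy $|V_\ga|=\ga$ and $c(\xi)\geq\ga$ for all
$\xi\geq\ga$. For each inaccessible $\mu\in E\sm Y_c$, choose $\xi_\mu\succ\mu$
with $c(\xi_\mu)\leq\mu^+$. This stage lies below the next point of $E$. Let
$P$ have a gap at $\ga_0$, force with $\Col(\mu^+,2)$ as computed in
$V[G_{\xi_\mu}]$ at each stage $\xi_\mu$, and be trivial at all other stages
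after $0$. Then $P$ has closure $c$, so $\ka$ is \Vopenka in $V[G]$.

Given $A$ and $f$, apply Lemma~\ref{pullback}(2) with a club of closure points
contained in $E$. We obtain $j\in V$ respecting $A$, $P$ and
$\mu\mapsto\xi_\mu$, with $f(\al)<\eta$ and $j``G_\al\subseteq G$. We claim
that $\al\in Y_c$. If not, then $\xi_\al$ is defined. The forcing $P_\al$ is a
natural limit at $\al$, and its iterands from any $\ga\in E\cap\al$ onwards
are $(\ga+1)$-directed-closed. By Lemma~\ref{fusion}, with $\al$ in place of
$\ka$, it preserves $\al^+$. The stages in $[\al,\xi_\al)$ are trivial, so
stage $\xi_\al$ adds a generic function $g:(\al^+)^V\to2$.

Fix $\nu<\al^+$, and let $W$ be a well-order of a subset of $\al$ of type
$\nu$. Let $h(\mu)<\mu^+$ be the order type of $W$ restricted to $\mu$, so that
$j(h)(\al)=\nu$. The set of stages $\xi_\mu$ with $\mu<\al$ is in $\I$. Indeed,
in the nonstationary case it misses $E$, and all its limit points are limit
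points of $E$. By density, some $s\in G_\al$ has $h(\mu)$ forced into the
domain of $s(\xi_\mu)$ for all these $\mu$. Hence $\nu$ is forced into the
domain of $j(s)(\xi_\al)$. So $g$ is the union of the conditions
$j(s)(\xi_\al)_{G_{\xi_\al}}$ for $s\in G_\al$, and belongs to
$V[G_{\xi_\al}]$. This contradiction shows that $\al\in Y_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{long}]
By Proposition~\ref{strat} we need only consider the natural limit $P$. It
keeps $\ka$ inaccessible by Lemma~\ref{tails}(3). Let $p$ and
$\langle\dot\M_k\st k<\ka\rangle$ be as in the proof of
Theorem~\ref{criterion}, and let $C$ be a club of closure points. Apply
Lemma~\ref{fusion} twice, first to bound the domain of each $\dot\M_k$ and
then to decide all statements about the $\dot\M_k$. This gives $p^*\leq p$ and
$\de_k\in C$ above $k$ such that $p^*$ forces the following: the domain of
$\dot\M_k$ is at most $\de_k$, and each true statement
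$\dot\M_k\sat\varphi(\vec x)$ is forced by $s\cup(p^*\sm\de_k)$ for some
$s\in\dot G_{\de_k}$. Let
\[
F=\{\langle\de,s,k,\varphi,\vec x\rangle\st\de<\ka,\ s\in P_\de,\
s\cup(p^*\sm\de)\forces\dot\M_k\sat\varphi(\vec x)\}.
\]
Take $j$ respecting the iteration below $\ka$, $C$, $p^*$ and $F$, with
$\al\in X_c$ and $\de=\de_\al<\eta$. Lemma~\ref{master}, with
$q=p^*\restr\al$ and $r=\emptyset$, gives a generic $G_{j(\de)}$ that contains
$q$ and includes $j``G_\de$. It contains $j(q)=p^*\restr\be$, hence
$p^*\restr\de$, and hence $j(p^*\restr\de)=p^*\restr j(\de)$. So it extends to
a $P$-generic $G$ containing $p^*$. If $\M_\al\sat\varphi(\vec x)$ in $V[G]$,
then $\langle\de,s,\al,\varphi,\vec x\rangle\in F$ for some $s\in G_\de$.
Applying $j$, the condition $j(s)\cup(p^*\sm j(\de))\in G$ forces
$\dot\M_\be\sat\varphi(j(\vec x))$. So $\M_\al$ embeds elementarily into
$\M_\be$.
\end{proof}

For example, consider an iteration that is nontrivial only at inaccessible
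stages $\al$, with iterands below $\ka$ of size less than $\ka$. With
nonstationary support, it preserves a \Vopenka cardinal $\ka$ provided each
$\dot Q_\al$ is $\al$-directed-closed. With full support,
$(2^\al)^+$-directed closure suffices. Under GCH this cannot be lowered to
$2^\al$-directed closure. Without GCH a gap remains.

\begin{qn}
Is it provable in ZFC that the first assertion of Theorem~\ref{nsfull} holds
with $Y_c$ in place of $X_c$?
\end{qn}

\section{Definable \VPr}\label{classes}

We pass to the first-order schema by way of G\"odel--Bernays set theory with
global choice, GBC.

\begin{thm}\label{gbc}
In GBC, Theorems~\ref{criterion}, \ref{thin} and~\ref{nsfull} hold with $\ka$
replaced by $\ORD$ and subsets of $V_\ka$ by classes. Here ``$\ka$ is
\Vopenka'' is read as \VPr for all classes, and Theorem~\ref{thin}(2) as the
existence of a subtle cardinal.
\end{thm}
\begin{proof}
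By Lemma~\ref{tails}, each iteration factors, for arbitrarily large $\ga$, as
a set forcing followed by a $\ga$-closed forcing. Such class forcings are tame
in the sense of~\cite{Fri}, so they satisfy the forcing theorem and preserve
GBC. The class form of Proposition~\ref{ext} is proved in~\cite{HamVP}. Every
set in $V[G]$ lies in some $V[G_\ga]$, so Lemma~\ref{pullback} needs the
approximation property only for set forcing. In the proof of
Theorem~\ref{nsfull}, Lemma~\ref{fusion} is applied only to the set forcing
$P_\al$. The remaining uses of the inaccessibility of $\ka$ become uses of
Replacement and Power Set, and global choice supplies the sequences of
witnesses.
\end{proof}

\begin{coroll}
In ZFC, with \VPr taken as a schema for definable classes, the following hold.
\begin{enumerate}
\item \VPr is preserved by every definable class-length iteration with
nonstationary or full support that has a definable closure function $c$ for
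which $X_c$ contains all the inaccessibles in a definable club.
\item \VPr holds if and only if every definable increasingly directed-closed
reverse Easton iteration of class length forces that there is a subtle
cardinal.
\end{enumerate}
\end{coroll}
\begin{proof}
(1) Hamkins~\cite{HamVP} showed that a model of the schema has a class forcing
extension with the same sets that satisfies GBC and \VPr for all classes.
There, Theorem~\ref{gbc} shows that the iteration forces every instance of the
schema. The forcing relation for a first-order statement has the same
definition in both models.

(2) The forward direction follows from~\cite{BT}. For the converse, let $A$ be
a definable proper class of structures, and let $f(\al)$ be the least rank, at
or above $\al$, of a member of $A$. The proof that (2) implies (3) in
Theorem~\ref{thin} needs no global choice, provided that the collapsing
iteration uses all names of least possible rank. It yields an $A$-embedding
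$j$ with $f(\al)<\eta$. If $\M\in A$ has rank $f(\al)$, then $j$ embeds $\M$
elementarily into $j(\M)$, which is a member of $A$ of greater rank.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} A.~W. Apter and J.~D. Hamkins, \emph{Indestructible weakly
compact cardinals and the necessity of supercompactness for current proof
schemata}, Math. Log. Q. 47 (2001), 563--571.

\bibitem{AKP} A.~W. Apter, E.~Kaplan and A.~Poveda, \emph{The number of
measures on very large measurable cardinals}, arXiv:2603.11710.

\bibitem{BP} J.~Bagaria and A.~Poveda, \emph{More on the preservation of large
cardinals under class forcing}, J. Symb. Log. 88 (2023), 290--323.

\bibitem{BauIn} J.~E. Baumgartner, \emph{Ineffability properties of
cardinals~I}, in: Infinite and finite sets, North-Holland, 1975, 109--130.

\bibitem{BauIF} J.~E. Baumgartner, \emph{Iterated forcing}, in: Surveys in set
theory, Cambridge University Press, 1983, 1--59.

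\bibitem{BT} A.~D. Brooke-Taylor, \emph{Indestructibility of Vop\v{e}nka's
Principle}, Arch. Math. Logic 50 (2011), 515--529; arXiv:1003.4707.

\bibitem{BTF} A.~D. Brooke-Taylor and S.-D. Friedman, \emph{Large cardinals
and gap-1 morasses}, Ann. Pure Appl. Logic 159 (2009), 71--99.

\bibitem{Dim} S.~Dimopoulos, \emph{Woodin cardinals and forcing},
arXiv:1711.02962.

\bibitem{Fri} S.-D. Friedman, \emph{Fine structure and class forcing},
de~Gruyter, 2000.

\bibitem{FM} S.-D. Friedman and M.~Magidor, \emph{The number of normal
measures}, J. Symb. Log. 74 (2009), 1069--1080.

\bibitem{GK} M.~Gitik and E.~Kaplan, \emph{On fresh sets in iterations of
Prikry type forcing notions}, arXiv:2403.01617.

\bibitem{dGW} T.~de Groot and W.~A. Wo{\l}oszyn, \emph{Vop\v{e}nka's Principle
without choice: preservation under symmetric extensions}, arXiv:2609.06856.

\bibitem{HamAC} J.~D. Hamkins, \emph{Extensions with the approximation and
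cover properties have no new large cardinals}, Fund. Math. 180 (2003),
257--277.

\bibitem{HamVP} J.~D. Hamkins, \emph{The Vop\v{e}nka principle is inequivalent
to but conservative over the Vop\v{e}nka scheme}, arXiv:1606.03778.

\bibitem{Kan} A.~Kanamori, \emph{The higher infinite}, second edition,
Springer, 2003.

\bibitem{Kar} A.~Karagila, \emph{Short proof that Vop\v{e}nka's Principle is
symmetrically stable}, arXiv:2610.24570.

\bibitem{Vel} D.~J. Velleman, \emph{Morasses, diamond, and forcing}, Ann.
Math. Logic 23 (1982), 199--281.

\end{thebibliography}

\end{document}
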